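\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\db}{\mathrm{d_b}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\Cech}{\operatorname{Cech}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hX}{\widehat{\mathbb{X}}_n}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rpl}{R^{\mathrm{pl}}}
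\newcommand{\Rsh}{R^{\mathrm{sh}}}

\title{Exact minimax risk for persistence diagrams\\ in Topological Data Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation, in bottleneck distance, of the persistence diagram of the support of an $(a,b)$-standard measure. We find the minimax risk with its exact asymptotic constant in $\R^D$ for all $D\ge2$ and $b\ge1$, and in the worst metric space for all $b>0$. The diagram of the sample misses this constant by a factor of exactly two. Translating it along the diagonal, by an amount read from the nearest neighbor distances, gives an optimal estimator with no tuning parameter. We also determine the order of the minimax risk on every metric space, up to a constant factor in the sample size.
\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
A persistence diagram records the homology of a metric space at all scales. When the space is known only through a random sample, one usually reports the diagram of the sample, which we call the \emph{plug-in estimator}. Chazal, Glisse, Labru\`ere and Michel \cite{CGLM13} analyzed it for $(a,b)$-standard measures on a metric space $(\M,\rho)$. These are the measures that give mass at least $1\wedge ar^b$ to every ball of radius $r$ centered on their support. Their main theorem bounds the expected bottleneck error by $C(a,b)(\log n/n)^{1/b}$. It also gives a minimax lower bound of order $n^{-1/b}$ when $\M$ has a suitable accumulation point.

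This leaves three questions. On which spaces is the logarithm needed? What is the right constant? Can another estimator do better than the plug-in?

\paragraph{Contribution.}
Let $\kappa=1$ for the Vietoris-Rips filtration and $\kappa=1/2$ for the ambient \v Cech filtration. Given the observations $X_1,\dots,X_n$, put
\[
L_n=\max_i\min_{j\ne i}\rho(X_i,X_j).
\]
The \emph{shifted estimator} is obtained by subtracting $\kappa L_n$ from both coordinates of every point in the diagram of the sample. Write $R_n$ for the minimax risk over the $(a,b)$-standard measures on $\M$. Write $\Rpl_n$ and $\Rsh_n$ for the maximal risks of the plug-in and shifted estimators. Our main result is the following.

\medskip
\noindent{\bf Theorem (\ref{thm:upper}, \ref{thm:linf} and \ref{thm:RD} below):}
{\em Let $\M=\R^D$ with $D\ge2$, and let $a>0$ and $b\ge1$. Then, as $n\to\infty$,
\[
R_n\ \sim\ \Rsh_n\ \sim\ \tfrac12\Rpl_n\ \sim\ \kappa\left(\min\Big\{1,\frac Db\Big\}\,\frac{\log n}{an}\right)^{1/b}.
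\]
Moreover, $\Rsh_n\le(\kappa+o(1))(\log n/(an))^{1/b}$ for every metric space and every $b>0$. No estimator achieves a smaller constant on $\M=\ell^\infty$.}
\medskip

The first formula also holds on normed spaces and compact Riemannian manifolds. Neither $D\ge2$ nor $b\ge1$ can be dropped from it (Proposition~\ref{prop:fail}).

Our second result, Theorem~\ref{thm:all}, makes no assumption on $\M$. It bounds the minimax risk from both sides by one explicit functional of the finite subsets of $\M$. It shows that the logarithm is needed, for all $a$ and $b$, whenever $\M$ has a connected subset with more than one point. It also shows that every rate $((\log n)^\alpha/n)^{1/b}$ with $0\le\alpha\le1$ is the minimax rate of some compact subset of $\R$.

\paragraph{Related works.}
The closest earlier work is \cite{CGLM13} and its journal version \cite{CGLM15}. The latter recovers the logarithm in the lower bound, without a sharp constant, for $(1/2,1)$-standard measures on the unit segment. For general spaces, the survey \cite{CM21} reports optimality up to a logarithm. We know of no earlier sharp constant for this problem, and of no description of the rate that is valid on every space.

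Our lower bounds compare one measure with many alternatives, each obtained by deleting a small piece. This coupon collector idea was used for homology inference by Balakrishnan, Rinaldo, Singh and Wasserman \cite{BRSW13}, who anticipated its use for persistence diagrams. See also \cite{KZ15} for the logarithm in manifold estimation. What is new in our constructions is that each deletion moves the diagram by the largest amount that stability allows.

The interleaving between a space and a subsample is known to be asymmetric. Harker, Kram\'ar, Levanger and Mischaikow \cite{HKLM19} study such interleavings systematically, and Lemma~\ref{lem:shift} is a simple instance. The statistic $L_n$ is the largest nearest neighbor link \cite{Pen99}, and statistics of this kind serve as smoothing parameters in set estimation \cite{BCJ00}. We control it by the exchangeability argument of conformal prediction \cite{VGS05} and by the covering argument of \cite{CR04,CGLM13}. Estimators other than the plug-in have been proposed for sublevel set persistence of noisy signals \cite{Hen24}, which is a different model.

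\medskip
Section~\ref{sec:back} fixes the notation. Section~\ref{sec:metric} treats general metric spaces and Section~\ref{sec:RD} treats $\R^D$. The proofs are collected in the Appendix.

\section{Background}\label{sec:back}

\subsection{Standard measures on metric spaces}

We write $B(x,r)$ for open balls and $\dH$ for the Hausdorff distance. For $a,b>0$, let $\mathcal P=\mathcal P(a,b,\M)$ be the set of Borel probability measures $\mu$ on $\M$ that are carried by a compact support $\X_\mu$ and satisfy
\[
\mu(B(x,r))\ge1\wedge ar^b\qquad\text{for all }x\in\X_\mu,\ r>0.
\]
Such a support has diameter at most $a^{-1/b}$. A set is \emph{$\eta$-separated} if its distinct points are at distance at least $\eta$. The balls of radius $\eta/2$ around its points are then disjoint, so
\begin{equation}\label{eq:pack}
|V|\le 1\vee\frac{2^b}{a\eta^b}\qquad\text{for every $\eta$-separated }V\subset\X_\mu .
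\end{equation}
An \emph{$\eta$-net} of $\X_\mu$ is a maximal $\eta$-separated subset. The open balls of radius $\eta$ around its points cover $\X_\mu$.

\subsection{Filtrations and their diagrams}

\paragraph{Geometric complexes.}
Let $\X\subset\M$ be compact and nonempty. A finite subset of $\X$ is a simplex of $\Rips_t(\X)$ if its diameter is at most $t$. It is a simplex of $\Cech_t(\X)$ if it lies in a closed ball of $\M$ of radius $t$. Both complexes are empty for $t<0$. Throughout, $(\Filt,\kappa)$ is either $(\Rips,1)$ or $(\Cech,1/2)$, so that
\begin{equation}\label{eq:sandwich}
\Rips_t(\X)\subset\Filt_t(\X)\subset\Rips_{t/\kappa}(\X).
\end{equation}
In $\R$ and in $\ell^\infty$ one has $\Cech_t=\Rips_{2t}$. In Euclidean space, the nerve theorem identifies the \v Cech diagrams with those of the offsets $\X^t=\{z:d(z,\X)\le t\}$. For finite sets these are also the diagrams of the $\alpha$-complex.

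\paragraph{Persistence diagrams.}
Homology has coefficients in $\Z_2$. We write $\dgm(\X)$ for the family of diagrams of $\Filt(\X)$ in all degrees. The distance $\db$ is the supremum over the degrees of the bottleneck distances.

We use two published results. First, the modules $H_k(\Filt(\X))$ are q-tame, meaning that the maps between distinct parameters have finite rank \cite{CSO14}. Second, by the isometry theorem \cite{CSGO16}, the bottleneck distance between the diagrams of two q-tame modules is the infimum of the $\delta$ for which they are $\delta$-interleaved.

Let $\rk_\X(s,t)$ be the rank of $H_1(\Filt_s(\X))\to H_1(\Filt_t(\X))$. Factoring through an interleaving gives
\begin{equation}\label{eq:rank}
\db(\dgm(\X),\dgm(\Y))<\delta\quad\Longrightarrow\quad \rk_\X(s-\delta,t+\delta)\le\rk_\Y(s,t)\ \text{ for all }s\le t.
\end{equation}
Finally, $\dgm(\X)-s$ denotes the translate of $\dgm(\X)$ by $(-s,-s)$. It is the diagram of the filtration $(\Filt_{t+s}(\X))_t$.

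\section{Estimation of persistence diagrams in metric spaces}\label{sec:metric}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu\in\mathcal P$. Put $\hX=\{X_1,\dots,X_n\}$ and $h_n=\dH(\hX,\X_\mu)$. The minimax risk is
\[
R_n=\inf_{\widehat{\dgm}_n}\ \sup_{\mu\in\mathcal P}\ \E\big[\db(\dgm(\X_\mu),\widehat{\dgm}_n)\big],
\]
where the estimator may depend on $a$, $b$ and $\M$. The quantities $\Rpl_n$ and $\Rsh_n$ are the values of this supremum for $\dgm(\hX)$ and for $\dgm(\hX)-\kappa L_n$. The second is defined for $n\ge2$.

\subsection{From the plug-in estimator to the shifted estimator}

The sample lies inside the support, so its filtration can only lag behind the true one. A translation centers this error.

\begin{lemma}\label{lem:shift}
Let $\Y\subset\X$ be nonempty compact subsets of $\M$, let $h=\dH(\X,\Y)$ and let $s\ge0$. Then
\[
\db(\dgm(\X),\dgm(\Y)-\kappa s)\le\kappa\max\{s,2h-s\}.
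\]
\end{lemma}

The choice $s=0$ gives the usual bound $2\kappa h$, and $s=h$ halves it. The distance $h_n$ is not observed, but it rarely exceeds $L_n$ by much more than $(an)^{-1/b}$.

\begin{lemma}\label{lem:exch}
For all $\mu\in\mathcal P$, $n\ge2$ and $\eta>0$,
\[
\P(h_n\ge L_n+\eta)\le\frac1{(n+1)a\eta^b}.
\]
\end{lemma}

\subsection{Convergence with the optimal constant}

A \emph{model space of dimension $D$} is a space of one of two kinds: a subset with nonempty interior of a real normed space of dimension $D\in\{1,2,\dots,\infty\}$, or a compact connected Riemannian manifold of dimension $D$. We put
\[
r_n=\Big(\frac{\theta\log n}{an}\Big)^{1/b},\qquad
\theta=\begin{cases}\min\{1,D/b\}&\text{on a model space of dimension }D,\\ 1&\text{on any other space.}\end{cases}
\]

\begin{theorem}\label{thm:upper}
For every metric space $\M$ and all $a,b>0$,
\[
\Rsh_n\le(1+o(1))\,\kappa r_n\qquad\text{and}\qquad\Rpl_n\le(2+o(1))\,\kappa r_n .
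\]
If $r_n$ is replaced by $(\log n/(an))^{1/b}$, the $o(1)$ terms can be chosen to depend only on $b$ and $n$.
\end{theorem}

Both constants are the best possible, for every value of the parameters.

\begin{theorem}\label{thm:linf}
Let $\M=\ell^\infty$ and $a,b>0$. Then $R_n\sim\Rsh_n\sim\frac12\Rpl_n\sim\kappa(\log n/(an))^{1/b}$.\footnote{The value found for $\Rpl_n$ conflicts with the tail bound printed in Section~3.2 of \cite{CGLM13}. That bound inherits a misplaced factor from Section~3.1 there, where $2\e$ should read $\e/2$. The main theorem of \cite{CGLM13} is not affected.}
\end{theorem}

\subsection{Optimal rate on an arbitrary space}

Let $V\subset\M$ be finite with $|V|\ge2$. Let $\ell_-(V)$ and $\ell_+(V)$ be the smallest and largest values of $d(x,V\setminus\{x\})$ over $x\in V$. Call $V$ \emph{admissible} if $a|V|\diam(V)^b\le1$. Define
\[
\Psi_n=\sup_{V\text{ admissible}}\ \ell_-(V)\,\min\Big\{1,\ |V|\big(1-a\,\ell_+(V)^b\big)^n\Big\},
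\]
with $\Psi_n=0$ if no set is admissible.

\begin{theorem}\label{thm:all}
For every nonempty metric space $\M$, all $a,b>0$ and all $n\ge1$,
\[
R_n\ge\frac{\kappa}{16}\Psi_n,\qquad\text{and}\qquad R_m\le\Rpl_m\le C_b\,\Psi_n\quad\text{for all }m\ge4\cdot6^b\,n,
\]
where $C_b$ depends only on $b$.
\end{theorem}

Restricting $\Psi_n$ to sets with two points gives a bound of the type proved in \cite{CGLM13}. Larger sets account for the logarithm.

Recall that a nonempty set $S\subset\M$ is \emph{uniformly perfect} if there are $c_0\in(0,1)$ and $t_0>0$ with the following property: for all $x\in S$ and $0<t\le t_0$, some $y\in S$ satisfies $c_0t\le\rho(x,y)\le t$. Every connected set with more than one point is uniformly perfect, and so is the triadic Cantor set.

\begin{corollary}\label{cor:rates}
Let $a,b>0$.
\begin{enumerate}
\item If $\M$ contains a uniformly perfect set, then $R_n\asymp(\log n/n)^{1/b}$.
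\item Let $0\le\alpha<1$. On the compact set $\M=\{j2^{-k}: j,k\in\Z,\ k\ge1,\ 0\le j\le \exp(k^\alpha)\}\subset\R$, one has $R_n\asymp((\log n)^\alpha/n)^{1/b}$.
\end{enumerate}
\end{corollary}

\subsection{Confidence sets centered at the shifted diagram}

Let $\alpha\in(0,1)$, $n\ge2$ and $\mu\in\mathcal P$. By Lemmas~\ref{lem:shift} and~\ref{lem:exch}, with probability at least $1-\alpha$,
\[
\db\big(\dgm(\X_\mu),\dgm(\hX)-\kappa L_n\big)\le\kappa L_n+2\kappa\big(\alpha a(n+1)\big)^{-1/b}.
\]
The parameters $a$ and $b$ enter only through the second term, which has no logarithm. See \cite{Fasy14} for other constructions of confidence sets.

\section{Estimation of persistence diagrams in $\R^D$}\label{sec:RD}

\subsection{The exact minimax risk}

The proof of Theorem~\ref{thm:linf} uses large bipartite graph metrics. When $b\ge1$ the support may contain curves, and this allows a construction in fixed dimension. We take many small loops, each carrying a light segment of length $2r$ and mass $ar^b$. Deleting one such segment delays the birth of a cycle by $2\kappa r$.

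\begin{theorem}\label{thm:RD}
Let $\M$ be a model space of dimension $D\ge2$, for instance $\R^D$ or $[0,1]^D$. Let $a>0$ and $b\ge1$. Then
\[
R_n\sim\Rsh_n\sim\tfrac12\Rpl_n\sim\kappa\left(\min\Big\{1,\frac Db\Big\}\frac{\log n}{an}\right)^{1/b}.
\]
\end{theorem}

The shifted estimator uses none of $a$, $b$ and $D$. Adaptation to these parameters therefore costs nothing, even in the constant. The lower bounds in Theorems~\ref{thm:linf} and~\ref{thm:RD} already hold for the diagram in degree one.

\subsection{The role of the assumptions}

The formula of Theorem~\ref{thm:RD} does not extend to all pairs $(b,D)$.

\begin{proposition}\label{prop:fail}
Let $a>0$.
\begin{enumerate}
\item If $\M=\R$ and $b>0$, then $\limsup_n R_n/(\kappa r_n)\le\max\{3/4,\,2^{-1/b}\}<1$.
\item If $\M$ is the Euclidean plane, $\Filt=\Cech$ and $0<b\le1/4$, then $\limsup_n R_n/(\kappa r_n)\le\frac12+5\cdot2^{-1/b}<1$.
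\end{enumerate}
\end{proposition}

\section{Discussion and open questions}

We have not found the exact constant on the line, nor for $b<1$ in finite dimension, where every support is totally disconnected. In these cases Corollary~\ref{cor:rates} still gives the exact order $(\log n/n)^{1/b}$.

Theorem~\ref{thm:all} compares sample sizes that differ by a constant factor. This gives $R_n\asymp\Psi_n$ whenever $\Psi_{2n}\asymp\Psi_n$. We do not claim a comparison at equal sample sizes for the remaining spaces.

Finally, the gain of a factor two concerns the worst case over $\mathcal P$. For a particular measure the plug-in estimator may be the better one. It would be interesting to know the best translation for smaller classes, such as measures on smooth submanifolds.

\appendix

\section{A lower bound by deletion}

The following lemma is a form of Le Cam's method with a mixture alternative, in the spirit of \cite{BRSW13}.

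\begin{lemma}\label{lem:delete}
Let $\mu_0\in\mathcal P$, and let $A_1,\dots,A_N$ be Borel sets of the same mass $p\in(0,1)$. Suppose that each $\mu_i=\mu_0(\,\cdot\mid A_i^c)$ belongs to $\mathcal P$ and satisfies $\db(\dgm(\X_{\mu_0}),\dgm(\X_{\mu_i}))\ge\Delta$. Let $Z$ be the number of sets $A_i$ missed by an $n$-sample from $\mu_0$, and let $\lambda=\E Z=N(1-p)^n$. Then
\[
R_n\ge\frac\Delta2\,\E\min\{1,Z/\lambda\}.
\]
If the $A_i$ are disjoint, then $\operatorname{Var}Z\le\lambda$ and
\[
\E\min\{1,Z/\lambda\}\ge\max\Big\{1-\frac1{2\sqrt\lambda},\ \frac{1\wedge\lambda}2\Big\}.
\]
\end{lemma}

\begin{proof}
Fix an estimator, and let $d_i$ be its distance to $\dgm(\X_{\mu_i})$. Then $d_i\ge(\Delta-d_0)_+$ for $i\ge1$. Let $E_i$ be the event that the sample misses $A_i$. The density of $\mu_i^{\otimes n}$ with respect to $\mu_0^{\otimes n}$ is $\one_{E_i}/(1-p)^n$. Twice the maximal risk is therefore at least
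\[
\E_{\mu_0}d_0+\frac1N\sum_{i=1}^N\E_{\mu_i}d_i\ \ge\ \E_{\mu_0}\Big[d_0+\frac Z\lambda(\Delta-d_0)_+\Big]\ \ge\ \Delta\,\E\min\{1,Z/\lambda\}.
\]
For disjoint sets and $i\neq j$, we have $\P(E_i\cap E_j)=(1-2p)^n\le(1-p)^{2n}$. Hence $\operatorname{Var}Z\le\lambda$, and
\[
\E\min\{1,Z/\lambda\}=1-\tfrac12\E|Z/\lambda-1|\ge1-\frac1{2\sqrt\lambda}.
\]
This is at least $1/2$ if $\lambda\ge1$. If $\lambda<1$, the left side equals $\P(Z\ge1)\ge\lambda^2/\E Z^2\ge\lambda/2$.
\end{proof}

\section{Proofs}

\subsection{Proofs of Lemmas~\ref{lem:shift} and~\ref{lem:exch}}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $\pi:\X\to\Y$ send each point to a nearest point of $\Y$. If $\sigma\in\Filt_t(\X)$, then $\sigma\cup\pi(\sigma)\in\Filt_{t+2\kappa h}(\X)$ by the triangle inequality. So $\pi$ is a simplicial map $\Filt_t(\X)\to\Filt_{t+2\kappa h}(\Y)$, and as a map into $\Filt_{t+2\kappa h}(\X)$ it is contiguous to the inclusion. It is also the identity on $\Y$.

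Put $U_t=H_k(\Filt_t(\X))$ and $W_t=H_k(\Filt_{t+\kappa s}(\Y))$. The inclusion and $\pi$ induce morphisms $W_t\to U_{t+\kappa s}$ and $U_t\to W_{t+\kappa(2h-s)}$, and both composites are structure maps. Composing with further structure maps gives a $\kappa\max\{s,2h-s\}$-interleaving.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exch}]
Since $h_n\le a^{-1/b}$, we may assume $a\eta^b\le1$. Draw one more observation $X_{n+1}$. If $h_n\ge L_n+\eta$, there is $x\in\X_\mu$ such that every point of $B(x,\eta)$ is at distance more than $L_n$ from $\hX$. Therefore
\[
a\eta^b\,\P(h_n\ge L_n+\eta)\le\P\big(d(X_{n+1},\hX)>L_n\big).
\]
On the last event, $n+1$ is the unique index $i$ that maximizes $\min_{j\le n+1,\,j\ne i}\rho(X_i,X_j)$. By exchangeability, this has probability at most $1/(n+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

All estimates below are uniform in $\mu\in\mathcal P$. Fix $\gamma>0$. Then
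\begin{equation}\label{eq:netsize}
\text{every $\gamma r_n$-separated subset of $\X_\mu$ has at most $Cn^\theta$ points.}
\end{equation}
For $\theta=1$ this follows from \eqref{eq:pack}. For $\theta=D/b$ it follows by comparing volumes, because $\diam\X_\mu\le a^{-1/b}$.

Let $g_n=\max\{h_n,L_n\}$ and $u\ge1+2\gamma$. If $g_n>ur_n$, some ball of radius $ur_n$ centered on $\X_\mu$ contains $X_i$ for at most one index $i$. The same then holds for a ball of radius $(u-\gamma)r_n$ centered at a point of a fixed $\gamma r_n$-net. A set of mass $p$ receives at most one observation with probability $(1+(n-1)p)(1-p)^{n-1}$. Hence
\[
\P(g_n>ur_n)\le Cn^\theta(1+v)e^{-v},\qquad v=\tfrac{n-1}n(u-\gamma)^b\,\theta\log n .
\]
Since $(u-\gamma)^b\ge(1+\gamma)^b>1$, for large $n$ the right side is at most $C'n^{-c(u-\gamma)^b}$, with $c,C'>0$ independent of $u$ and $n$. Its integral over $u\ge1+2\gamma$ tends to zero. As $\gamma$ is arbitrary, $\E(g_n-r_n)_+=o(r_n)$. In particular,
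\begin{equation}\label{eq:g}
\E g_n\le(1+o(1))r_n,\qquad \P(g_n>(1+\gamma)r_n)\to0,\qquad \E[g_n\one_F]\le r_n\P(F)+o(r_n)
\end{equation}
for all events $F$. Lemma~\ref{lem:shift} with $s=0$ now gives the bound on $\Rpl_n$.

Next take $F=\{h_n\ge L_n+\gamma r_n\}$. By Lemma~\ref{lem:exch}, $\P(F)\le1/(\gamma^b\theta\log n)$. By Lemma~\ref{lem:shift} with $s=L_n$, the loss of the shifted estimator is at most
\[
\kappa\max\{L_n,2h_n-L_n\}\le\kappa\,(g_n+\gamma r_n+g_n\one_F).
\]
So $\Rsh_n\le(1+\gamma+o(1))\kappa r_n$, and we let $\gamma\to0$. The argument applies with $\theta=1$ on every space, and its constants then depend only on $b$ and $\gamma$. This proves the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:linf}}

Only the lower bounds on $R_n$ and $\Rpl_n$ remain. Since $\Cech_t=\Rips_{2t}$, it suffices to treat the Rips filtration. Fix $\gamma\in(0,1)$, and define $r$, $p$ and $N$ by
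\[
p=ar^b=(1-\gamma)\frac{\log n}n,\qquad N=\lceil n^{1-\gamma/2}\rceil .
\]
Then $Np\to0$ and $N(1-p)^n\to\infty$.

\paragraph{The measures.}
Let $K$ be the complete bipartite graph on $x_1,\dots,x_N$ and $y_1,\dots,y_N$, with edges of length $4r$. Attach to each vertex $v$ a new vertex $v'$ by an edge of length $r$. Let $\X$ be the set of all $4N$ vertices with the path metric. It has diameter $10r$. Like every finite metric space, it embeds isometrically in $\ell^\infty$.

Let $\mu_0$ give mass $p$ to each unprimed vertex, and share the remaining mass equally among the primed ones. For large $n$, each primed vertex has mass at least $a(10r)^b$. Every ball of radius larger than $r$ centered on $\X$ contains a primed vertex. Hence $\mu_0\in\mathcal P$. The same argument applies after conditioning on the complement of $A_{ij}=\{x_i,y_j\}$.

\paragraph{The diagrams.}
We claim that $\db(\dgm(\X),\dgm(\Y))\ge2r$ for every nonempty $\Y\subset\X\setminus A_{ij}$.

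For $t<8r$, each simplex of $\Rips_t(\X)$ lies in some set $\{x_k,x_k',y_l,y_l'\}$, and these sets have diameter $6r$. Erasing primes therefore defines a simplicial map $f:\Rips_t(\X)\to K$. It is the identity on $K\subset\Rips_{4r}(\X)$. Thus
\[
\rk_\X(4r,t)\ge\dim H_1(K)=(N-1)^2\qquad\text{for }4r\le t<8r.
\]
Let $0\le s<6r$. The graph $K'=f(\Rips_s(\Y))$ does not contain the edge $x_iy_j$, because $\rho(x_i',y_j')=6r$. So $\dim H_1(K')<(N-1)^2$. Choose a preimage in $\Y$ of each vertex of $K'$. This gives a simplicial map $g:K'\to\Rips_{6r}(\Y)$, and $g\circ f$ is contiguous to the inclusion of $\Rips_s(\Y)$. Hence $\rk_\Y(s,6r)<(N-1)^2$.

If the distance were less than some $\delta<2r$, these two rank bounds would contradict \eqref{eq:rank} with $s=4r+\delta$ and $t=6r$. This proves the claim.

\paragraph{Conclusion.}
Apply Lemma~\ref{lem:delete} to the $N^2$ sets $A_{ij}$, which have mass $2p$. Here $Z=Z'Z''$, where $Z'$ and $Z''$ count the unobserved $x_i$ and the unobserved $y_j$. By the variance bound of that lemma, both $Z'/(N(1-p)^n)$ and $Z''/(N(1-p)^n)$ tend to $1$ in probability. Since $\lambda=N^2(1-2p)^n\le(N(1-p)^n)^2$, we get $\E\min\{1,Z/\lambda\}\to1$. Thus $R_n\ge(1-o(1))r$.

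The claim applied to $\Y=\hX$ also gives $\Rpl_n\ge2r\,\P(Z\ge1)=(2-o(1))r$. Let $\gamma\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

After rescaling the metric, we may assume $a=1$.

\subsubsection*{Lower bound}

Let $V$ be admissible, and write $\ell_\pm=\ell_\pm(V)$. The graph joining the points of $V$ at distance at most $\ell_+$ has no isolated vertex. Color a spanning forest properly with two colors, and let $T$ be the larger class. Then $|T|\ge|V|/2$, and every point of $T$ is within $\ell_+$ of $V\setminus T$.

Let $\mu_0$ give mass $p=\ell_+^b\le1/|V|$ to each point of $T$, and share the remaining mass equally among the other points. Each of those has mass at least $1/|V|\ge\diam(V)^b$. A ball of radius $s$ centered on $V$ has mass at least $p$. It meets $V\setminus T$ if $s>\ell_+$, and it contains $V$ if $s>\diam V$. So $\mu_0\in\mathcal P$. The same argument applies after conditioning on the complement of a point $x\in T$.

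In degree zero, the diagram of $V$ has $|V|$ off-diagonal points $(0,t)$. They all satisfy $t\ge\kappa\ell_-$, by \eqref{eq:sandwich}. The diagram of $V\setminus\{x\}$ has one point fewer. Any matching therefore sends a point of the first diagram to the diagonal, at cost at least $\kappa\ell_-/2$. Lemma~\ref{lem:delete} gives
\[
R_n\ge\frac{\kappa\ell_-}8\min\{1,|T|(1-p)^n\}\ge\frac{\kappa\ell_-}{16}\min\{1,|V|(1-\ell_+^b)^n\}.
\]

\subsubsection*{Upper bound}

Fix $\mu\in\mathcal P$ and $m\ge4\cdot6^bn$. By Lemma~\ref{lem:shift}, it suffices to bound $\E h_m$ by a multiple of $\Psi_n$ depending only on $b$. Define $\e_0$ by $(6\e_0)^b=1/2$.

\paragraph{One small scale.}
Let $0<\e\le\e_0$, and fix an $\e$-net of $\X_\mu$. Call two distinct net points \emph{neighbors} if they are within $6\e$. Let $N$ be the number of net points that have a neighbor.

Suppose that $2\e\le h_m<4\e$. Take $x\in\X_\mu$ farthest from the sample, and an observation $y$ nearest to $x$. Choose net points $x'\in B(x,\e)$ and $y'\in B(y,\e)$. They are neighbors, and $B(x',\e)$ contains no observation. Hence
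\begin{equation}\label{eq:scale}
\P(2\e\le h_m<4\e)\le Ne^{-m\e^b}.
\end{equation}

Assume $N>0$. We construct an admissible set $V$ with
\begin{equation}\label{eq:extract}
\e\le\ell_-(V)\le\ell_+(V)\le6\e,\qquad N\le C_1|V|^2,\qquad\text{where } C_1=16\cdot26^{2b}.
\end{equation}
Put $k=\lfloor\sqrt N/(2\cdot26^b)\rfloor$. If $k=0$, any pair of neighbors works, by the choice of $\e_0$. Otherwise let $s=N^{-1/(2b)}$. By \eqref{eq:pack}, $\e\le2N^{-1/b}\le2s$, and $\X_\mu$ is covered by at most $2^b\sqrt N$ balls of radius $s$. One of these balls contains at least $2^{-b}\sqrt N\ge k$ of the $N$ points. Let $V$ consist of $k$ of them, together with one neighbor of each. Then $k\le|V|\le2k$ and $\diam V\le2s+12\e\le26s$. So $V$ is admissible and satisfies \eqref{eq:extract}.

Since $1-u\ge e^{-2u}$ on $[0,1/2]$, we have $e^{-m\e^b}\le(1-\ell_+(V)^b)^{2n}$. Combining this with \eqref{eq:scale} and \eqref{eq:extract},
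\[
\P(2\e\le h_m<4\e)\le C_1\min\{1,|V|(1-\ell_+(V)^b)^n\}^2\le C_1\min\{1,\Psi_n/\e\}^2 .
\]
The final bound also holds when $N=0$.

\paragraph{All small scales.}
Summing over $\e_j=2^{-j}\e_0$, $j\ge0$, gives
\[
\E[h_m\one_{h_m<4\e_0}]\le4C_1\sum_{j\ge0}\min\{\e_j,\Psi_n^2/\e_j\}\le16C_1\Psi_n .
\]

\paragraph{Large scales.}
If $h_m\ge4\e_0$, then a ball of radius $2\e_0$ centered at a point of a fixed $2\e_0$-net contains no observation. Since $h_m\le1$ and $m\e_0^b\ge2n$,
\[
\E[h_m\one_{h_m\ge4\e_0}]\le\e_0^{-b}e^{-2n}.
\]
The left side vanishes unless there are $x,y\in\X_\mu$ with $\rho(x,y)\ge4\e_0$. In that case some distance in $\X_\mu$ lies in $[3\e_0,6\e_0]$. Indeed, suppose not. By compactness, no distance lies in $[3\e_0,t]$ for some $t>6\e_0$. The balls $B(x,3\e_0)$ and $B(y,3\e_0)$ are then disjoint, and each has mass at least $1\wedge t^b>1/2$. This is impossible.

A pair of points at such a distance is admissible, so $\Psi_n\ge3\e_02^{-n}$. The large scales thus contribute at most $\e_0^{-b-1}\Psi_n$. \qed

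\subsection{Proof of Corollary~\ref{cor:rates}}

\paragraph{First point.}
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, let $S$ be uniformly perfect with constant $c_0$, and put $Q=3/c_0$. Let $k\asymp\log n$ be the largest integer with $(2Q^b)^k\le\sqrt n$. Define $\e$ by $a\e^b=k/(3n)$, and put $t_j=\e Q^{k-j}$ for $1\le j\le k$. These radii tend to zero uniformly as $n\to\infty$.

Start from a singleton $V_0\subset S$. Obtain $V_j$ from $V_{j-1}$ by adding, for each of its points, a point of $S$ at distance between $c_0t_j$ and $t_j$ from it. Since $c_0t_{j-1}=3t_j$ for $j\ge2$, induction shows that $V_j$ has $2^j$ points and is $c_0t_j$-separated.

The set $V=V_k$ satisfies $c_0\e\le\ell_-(V)\le\ell_+(V)\le\e$ and $\diam V\le3t_1\le\e Q^k$. So $a|V|\diam(V)^b\le a\e^b\sqrt n$, and $V$ is admissible for large $n$. Moreover $|V|(1-a\e^b)^n\ge2^ke^{-2k/3}\ge1$. Hence $\Psi_n\ge c_0\e$, and Theorem~\ref{thm:all} applies.

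\paragraph{Second point.}
By Theorem~\ref{thm:all}, it suffices to show that $\Psi_n\asymp((\log n)^\alpha/n)^{1/b}$. Put $N_k=\exp(k^\alpha)$.

For the lower bound, take the least $k$ with $na2^{-kb}\le c(\log n)^\alpha$, and let $V=\{j2^{-k}:0\le j\le N_k\}$. This set is admissible for large $n$. Also $k\sim b^{-1}\log_2n$, so $|V|(1-a2^{-kb})^n\ge1$ if the constant $c>0$ is small enough. Hence $\Psi_n\ge2^{-k}$.

For the upper bound, let $V$ be admissible, and note that $\ell_-|V|\le2\diam V$. Sets with $\ell_+\ge1/2$ therefore contribute an exponentially small amount. Suppose that $2^{-k-1}\le\ell_+<2^{-k}$ with $k\ge1$. A point of $V$ and its nearest neighbor cannot both be multiples of $2^{-k}$. So one of them is at most $\sup_{j>k}N_j2^{-j}\le CN_k2^{-k}$. It follows that $\ell_-|V|\le C'N_k\ell_+$, and the contribution of $V$ to $\Psi_n$ is at most
\[
\ell_+\min\{1,C'N_ke^{-na\ell_+^b}\}.
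\]
Let $A$ be a large constant. If $na\ell_+^b\le A(\log n)^\alpha$, this is at most of the required order. Otherwise $k=O(\log n)$, so $N_k\le e^{na\ell_+^b/2}$. The contribution is then at most $C'\ell_+e^{-na\ell_+^b/2}=O(n^{-1/b})$. \qed

\subsection{Proof of Theorem~\ref{thm:RD}}

By Theorem~\ref{thm:upper}, only the lower bounds on $R_n$ and $\Rpl_n$ remain. Fix $\gamma\in(0,1/5)$ and let $d=\max\{2,\lceil\theta b\rceil\}$, so that $d\le D$. There are a normed space $E$ of dimension $d$ and a map $\phi$ from a neighborhood of $0\in E$ into $\M$ such that
\begin{equation}\label{eq:chart}
(1-\gamma)\|x-y\|\le\rho(\phi(x),\phi(y))\le\|x-y\| .
\end{equation}
In the normed case, use a translation of a subspace. In the Riemannian case, use a slightly contracted exponential map on a subspace of a tangent space. An Auerbach basis identifies $E$ with $\R^d$ in such a way that $|x|_\infty\le\|x\|\le|x|_1$.

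Define $r$, $p$, $m$ and $N$ by
\[
p=ar^b=(1-\gamma)\frac{\theta\log n}n,\qquad m=\lceil n^{(1-\gamma/2)\theta/d}\rceil,\qquad N=m^d .
\]
Since $\theta\le1$ and $\theta/d\le1/b$,
\begin{equation}\label{eq:limits}
Np\to0,\qquad rm\to0,\qquad N(1-p)^n\to\infty .
\end{equation}

Let $\Gamma$ be the boundary of the square $[-10r,10r]^2$ in the plane of the first two coordinates. Let $A=(-r,r)\times\{10r\}\subset\Gamma$. For $j\in\{0,\dots,m-1\}^d$, put $\Gamma_j=\Gamma+60rj$ and $A_j=A+60rj$, and let $\X=\bigcup_j\Gamma_j$. For large $n$ this set lies in the domain of $\phi$.

Each loop has length $80r$, and distinct loops are at distance at least $40r$. Let $\rho_\Gamma$ be the arc length distance on a loop. Considering points on equal, adjacent and opposite sides gives
\begin{equation}\label{eq:arc}
\|x-y\|\le\rho_\Gamma(x,y)\le2\|x-y\| .
\end{equation}

Let $\mu_0$ be the probability measure on $\X$ with linear density $ar^{b-1}/2$ on the segments $A_j$, and $w=(1-Np)/(78Nr)$ elsewhere. Each $A_j$ has mass $p$.

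\begin{lemma}\label{lem:standard}
For large $n$, the measure $\mu_0$ and all the measures $\mu_0(\,\cdot\mid A_i^c)$ are $(a,b)$-standard on $E$.
\end{lemma}

\begin{proof}
By \eqref{eq:limits}, we may assume that $Np\le1/2$ and $w\ge ab(40r)^{b-1}$. Let $\mu$ be one of these measures. On its support it dominates $\mu_0$. Let $x\in\X_\mu$ and $s>0$.

Suppose first that $s\le40r$. If $x$ lies on an intact loop, then $B(x,s)$ contains an arc of length $2s$. For $s\le r$ this arc has mass at least $ar^{b-1}s\ge as^b$, because $b\ge1$. For $s>r$ it has mass at least $ar^b+2w(s-r)\ge as^b$, by the mean value theorem. If $x$ lies on the cut loop, then $B(x,s)$ contains an arc of length $s$ with density at least $w$, and $ws\ge as^b$.

Suppose next that $40r<s\le60drm$. Points of $\Gamma_j$ and $\Gamma_{j'}$ are within $40r+60dr|j-j'|_\infty$ of each other. Let $k\ge0$ be the largest integer with $40r+60drk<s$. Then $B(x,s)$ contains at least $\min\{m,k+1\}^d\ge(s/(100dr))^d$ whole loops. Each of them has mass at least $1/(2N)$. Thus
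\[
\frac{\mu(B(x,s))}{as^b}\ge\frac{1}{2Nas^b}\Big(\frac s{100dr}\Big)^d .
\]
The right side is monotone in $s$. At the two ends of the range it is a constant multiple of $1/(Np)$ and of $(rm)^{-b}$ respectively. Both tend to infinity by \eqref{eq:limits}.

Finally, if $s>60drm$, then $B(x,s)$ contains $\X$.
\end{proof}

Since $\phi$ is $1$-Lipschitz, the images of these measures belong to $\mathcal P$. We now identify $\X$ with $\phi(\X)$, and put $\kappa'=(1-\gamma)\kappa\ge2/5$. By \eqref{eq:sandwich} and \eqref{eq:chart}, $\Filt_t$ contains every finite set of norm diameter at most $t$, and its edges have norm length at most $t/\kappa'$.

\begin{lemma}\label{lem:loops}
If $\Y\subset\X\setminus A_i$ is nonempty and compact, then $\db(\dgm(\X),\dgm(\Y))\ge2\kappa'r$.
\end{lemma}

\begin{proof}
Let $t\le4r+2\kappa'r$. The edges of $\Filt_t(\X)$ have length at most $12r$. Each of them therefore joins two points of one loop, and the short arc between these points has length at most $24r$. The three short arcs of a triangle have total length less than $80r$, so they do not cover the loop. Replacing edges by their short arcs thus defines a linear map
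\[
\omega:H_1(\Filt_t(\X))\to\bigoplus_jH_1(\Gamma_j)=\Z_2^N,
\]
which is compatible with inclusions. Fine polygons inscribed in the loops are mapped to a basis. Hence
\begin{equation}\label{eq:rkX}
\rk_\X(s,t)\ge N\qquad\text{for }0<s\le t\le4r+2\kappa'r .
\end{equation}

Let $K_j$ be the Rips complex of $(\Y\cap\Gamma_j,\rho_\Gamma)$ at scale $4r$. For $0<s<2\kappa'r$, \eqref{eq:arc} gives
\[
\Filt_s(\Y)\subset\bigsqcup_jK_j\subset\Filt_{4r}(\Y).
\]
The map $\omega$ is injective on $H_1(K_j)$. To see this, take a cycle with vertex set $S$. For each of its edges, the points of $S$ on the short arc span a simplex of $K_j$. The cycle is therefore homologous to one whose edges have short arcs with no point of $S$ in their interior. Such a cycle is either zero or the full polygon around the loop, and $\omega$ does not vanish on the latter. In particular $\dim H_1(K_j)\le1$.

Now consider an edge of $\Filt_s(\Y)$ on $\Gamma_i$. It has length less than $2r$, so its short arc has length less than $4r$. If this arc met $A_i$, it would contain $A_i$ and lie in one side of the square. The edge would then have length at least $2r$, a contradiction. So $\omega$ vanishes on the cycles of $\Filt_s(\Y\cap\Gamma_i)$, and these cycles are boundaries in $K_i$. Therefore
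\begin{equation}\label{eq:rkY}
\rk_\Y(s,4r)\le N-1\qquad\text{for }0<s<2\kappa'r .
\end{equation}

Suppose that the distance is less than some $\delta<2\kappa'r$. Choose $s\in(\delta,2\kappa'r)$ and $t=4r$. Then \eqref{eq:rkX} and \eqref{eq:rkY} contradict \eqref{eq:rank}.
\end{proof}

Apply Lemma~\ref{lem:delete} to the disjoint sets $A_j$, with $\Delta=2\kappa'r$. Since $\lambda\to\infty$, we obtain $R_n\ge(1-o(1))\kappa'r$. Lemma~\ref{lem:loops} applied to $\Y=\hX$ gives $\Rpl_n\ge2\kappa'r\,\P(Z\ge1)=(2-o(1))\kappa'r$. Finally $\kappa'r=(1-\gamma)^{1+1/b}\kappa r_n$, and we let $\gamma\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

Fix $\gamma>0$ and put $r=(1+\gamma)r_n$. In each case we construct an estimator within $O(r_n)$ of the plug-in estimator. By Lemma~\ref{lem:shift} and \eqref{eq:g}, it then suffices to bound its loss on an event whose probability tends to one uniformly in $\mu$. We may also assume that $h_n\le r$ on this event.

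\paragraph{The line.}
It suffices to treat the Rips filtration. A \emph{gap} of a compact set $\X\subset\R$ is a bounded component of its complement. The diagram of $\X$ is concentrated in degree zero. It consists of $(0,\infty)$ and one point $(0,g)$ for each gap of length $g$.

Put $\sigma=\max\{3/4,2^{-1/b}\}\,r$. Our estimator consists of $(0,\infty)$ and one point $(\sigma,G-\sigma)$ for each gap of $\hX$ of length $G>2\sigma$.

We first show that, with probability tending to one,
\begin{equation}\label{eq:gap}
d(x,\hX)+d(y,\hX)\le2\sigma\quad\text{for every gap $(x,y)$ of $\X_\mu$ of length at least $r$.}
\end{equation}
There are $O(n^\theta)$ such gaps, by \eqref{eq:netsize}. Suppose that the two distances $s,t\le r$ satisfy $s+t>2\sigma$. Then $s^b+t^b\ge r^b$, by convexity if $b\ge1$ and by subadditivity if $b<1$. Choose $\eta>0$ with $c=(1+\gamma)^b-2\eta>1$, and round $s^b$ and $t^b$ down to multiples of $\eta r_n^b$. This leaves a bounded number of possible pairs of radii. For each pair, the balls around $x$ and $y$ meet $\X_\mu$ in disjoint sets of total mass at least $c\,ar_n^b$. The sample misses both with probability at most $n^{-c\theta}$. A union bound proves \eqref{eq:gap}.

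Let $(u,v)$ be a gap of $\hX$, of length $G$. Let $x\le y$ be the points of $\X_\mu$ closest to its midpoint from the left and from the right, and put $g=y-x\ge0$. Then $x-u=d(x,\hX)\le r$ and $v-y=d(y,\hX)\le r$. There are three cases.
\begin{itemize}
\item If $G\le2\sigma$, match $(0,g)$ with the diagonal.
\item If $G>2\sigma$ and $G-g\le2\sigma$, match $(0,g)$ with $(\sigma,G-\sigma)$.
\item If $G-g>2\sigma$, then $g<r$ by \eqref{eq:gap}, so $G<3r\le4\sigma$. Match both points with the diagonal.
\end{itemize}
All remaining gaps of $\X_\mu$ have length at most $h_n\le r$, and we match them with the diagonal. Every cost is at most $\sigma$. Let $\gamma\to0$.

\paragraph{The plane.}
Here $\theta=1$. Put $\tau=2^{-1/b}r$, and let $V$ be a $2\tau$-net of $\X_\mu$, so that $|V|=O(n)$. Move each point of $V$ by less than $\tau$ to reach general position. Let $C_v$ be the closed Voronoi cell of the point obtained from $v$. By planarity, at most $3|V|$ pairs of cells meet. Moreover
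\[
|z-v|\le d(z,\X_\mu)+4\tau\qquad\text{for }z\in C_v.
\]

Call $v$ \emph{empty} if $B(v,\tau)$ contains no observation. These balls are disjoint. Two given points are thus both empty with probability at most $e^{-2na\tau^b}=n^{-(1+\gamma)^b}$. So, with probability tending to one, the cells of the empty points are pairwise disjoint.

Let $\pi(v)$ be an observation nearest to $v$. By the Tietze extension theorem, there is a continuous map $u:\R^2\to\R^2$ with $|u|\le r/2$ that equals $(\pi(v)-v)/2$ on $C_v$ for each empty $v$. Put $f(z)=z+u(z)$. For $z\in C_v$, whether or not $v$ is empty,
\[
|f(z)-\pi(v)|\le|z-v|+r/2+\tau\le d(z,\X_\mu)+\Delta,\qquad\text{where }\Delta=r/2+5\tau .
\]
Thus $f$ maps the offset $(\X_\mu)^t$ into $(\hX)^{t+\Delta}$. In the other direction, $(\hX)^t\subset(\X_\mu)^t$. Since $|u|\le\Delta$, both composites are homotopic to inclusions by the linear homotopy. As in Lemma~\ref{lem:shift}, the estimator $\dgm(\hX)-\Delta/2$ then has loss at most $\Delta/2=\kappa(\frac12+5\cdot2^{-1/b})r$. Let $\gamma\to0$. \qed

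\begin{thebibliography}{99}

\bibitem{BCJ00} A.~Ba\'illo, A.~Cuevas and A.~Justel. Set estimation and nonparametric detection. \emph{Canadian Journal of Statistics}, 28, 2000.

\bibitem{BRSW13} S.~Balakrishnan, A.~Rinaldo, A.~Singh and L.~Wasserman. Tight lower bounds for homology inference. arXiv:1307.7666, 2013.

\bibitem{CSGO16} F.~Chazal, V.~de Silva, M.~Glisse and S.~Oudot. \emph{The Structure and Stability of Persistence Modules}. Springer, 2016.

\bibitem{CSO14} F.~Chazal, V.~de Silva and S.~Oudot. Persistence stability for geometric complexes. \emph{Geometriae Dedicata}, 173:193--214, 2014.

\bibitem{CGLM13} F.~Chazal, M.~Glisse, C.~Labru\`ere and B.~Michel. Optimal rates of convergence for persistence diagrams in Topological Data Analysis. arXiv:1305.6239, 2013.

\bibitem{CGLM15} F.~Chazal, M.~Glisse, C.~Labru\`ere and B.~Michel. Convergence rates for persistence diagram estimation in Topological Data Analysis. \emph{Journal of Machine Learning Research}, 16:3603--3635, 2015.

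\bibitem{CM21} F.~Chazal and B.~Michel. An introduction to Topological Data Analysis: fundamental and practical aspects for data scientists. \emph{Frontiers in Artificial Intelligence}, 4, 2021. arXiv:1710.04019.

\bibitem{CR04} A.~Cuevas and A.~Rodr\'iguez-Casal. On boundary estimation. \emph{Advances in Applied Probability}, 36, 2004.

\bibitem{Fasy14} B.~T.~Fasy, F.~Lecci, A.~Rinaldo, L.~Wasserman, S.~Balakrishnan and A.~Singh. Confidence sets for persistence diagrams. \emph{Annals of Statistics}, 42, 2014.

\bibitem{HKLM19} S.~Harker, M.~Kram\'ar, R.~Levanger and K.~Mischaikow. A comparison framework for interleaved persistence modules. \emph{Journal of Applied and Computational Topology}, 3, 2019. arXiv:1801.06725.

\bibitem{Hen24} H.~Henneuse. Persistence diagram estimation: beyond plug-in approaches. arXiv:2405.18005, 2024.

\bibitem{KZ15} A.~K.~H.~Kim and H.~H.~Zhou. Tight minimax rates for manifold estimation under Hausdorff loss. \emph{Electronic Journal of Statistics}, 9, 2015.

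\bibitem{Pen99} M.~D.~Penrose. A strong law for the largest nearest-neighbour link between random points. \emph{Journal of the London Mathematical Society}, 60, 1999.

\bibitem{VGS05} V.~Vovk, A.~Gammerman and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.

\end{thebibliography}

\end{document}
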